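\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{\mathcal{M}^-_{\lambda,\Lambda}}
\newcommand{\Mp}{\mathcal{M}^+_{\lambda,\Lambda}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title[Pucci's equations in planar cones via a linear system]{Homogeneous solutions of Pucci's equations in planar cones via a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Leoni's explicit description of the constant sign homogeneous solutions of Pucci's extremal equations in planar cones. In the frame of the eigenvectors of the Hessian, the problem becomes a linear $2\times2$ system with constant coefficients. One computation covers both signs and all degrees of homogeneity, and the proof includes existence and uniqueness of the exponents and of the solutions.
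\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simple derivation of the homogeneous solutions of the extremal equations
\begin{equation}\label{general}
\mathcal M^\pm_{\lambda,\Lambda}(D^2u)=0
\end{equation}
which have constant sign in a planar cone and vanish on its sides.

Here $\Lambda\ge\lambda>0$, and $\mathcal M^\pm_{\lambda,\Lambda}$ are the operators of Pucci \cite{P}. For a symmetric matrix $M$ with eigenvalues $\mu_i$,
\begin{equation}\label{pucci}
\Mm(M)=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i
=\inf_{\lambda I\le B\le\Lambda I}\operatorname{tr}(BM),
\end{equation}
and $\Mp(M)=-\Mm(-M)$. Every linear operator with ellipticity constants $\lambda,\Lambda$ lies between these two, so solutions of \eqref{general} in cones serve as barriers at corner points.

Miller \cite{M} obtained such barriers in axially symmetric cones by ODE methods. Armstrong, Sirakov and Smart \cite{ASS} proved that any positively homogeneous uniformly elliptic equation has, up to positive factors, exactly two positive and two negative homogeneous solutions in a cone with smooth cross section. Their proof rests on topological methods and a global Harnack inequality. In the plane, Oddson \cite{O1,O2} represented homogeneous solutions of \eqref{general} in parametric form. His method, as described in \cite{L}, is to pass to polar coordinates in the phase plane of the angular equation.

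Closed formulas for the four exponents and the four angular parts are due to Leoni \cite[Theorem 2.4]{L}. They have been applied to Liouville theorems in \cite{L} and to the thin obstacle problem in \cite{CFR}. The proof in \cite{L} is a verification. The angular part, which contains the inverse of a transcendental function, is differentiated twice, and the result is substituted in a formula with radicals for the eigenvalues of the Hessian. This is presented for one range of the exponent, the others being analogous. The monotonicity which determines the exponents is stated without proof, and the absence of further solutions comes from \cite{ASS}.

We prove the same theorem without computing any eigenvalue. In the plane, \eqref{general} prescribes the ratio of the two eigenvalues of $D^2u$. So, along a curve $\gamma$ on which $|D^2u|$ is constant, the Hessian is a rotating matrix $A$ with fixed eigenvalues. If $u$ is homogeneous of degree $\alpha$, differentiating Euler's identity $A\gamma=(\alpha-1)Du(\gamma)$ gives
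\begin{equation}\label{key}
(A\gamma)'=(\alpha-1)A\gamma'.
\end{equation}
When $A$ rotates at constant speed, this is a \emph{linear system with constant coefficients} for the components of $\gamma$ in the rotating frame. We start from the solution of that system and build $u$ from it, so that $D^2u$ is diagonalized from the outset. The arctangents and inverse hyperbolic tangents of \cite{L} are then the times at which this solution crosses a line through the origin. Beyond calculus, we use only the basic theory of the Cauchy problem for Lipschitz ODEs.

The theorem is Leoni's, and only the proof is offered as new. Taking the direction of the eigenvectors as a variable is a second order analogue of the classical hodograph method, in which the direction of the gradient plays this role; see Aronsson \cite{A} for its use with planar $p$-harmonic functions.

Section 2 contains the theorem and its proof. In Section 3 we read off from the same formulas the relations between the exponents and the sign changing solutions in the punctured plane.

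\section{Homogeneous solutions}

Since $u\mapsto-u$ exchanges the two equations \eqref{general}, we deal only with $\Mm$. We use polar coordinates $(x,y)=\rho(\sin\theta,\cos\theta)$, fix $\theta_0\in(0,\pi)$, and study
\begin{equation}\label{homP}
\left\{\begin{array}{cl}
\Mm(D^2u)=0&\text{in }\ \mathcal C_0=\{\rho>0,\ |\theta|<\theta_0\},\\[1ex]
u=0&\text{on }\ \partial\mathcal C_0\setminus\{0\}.
\end{array}\right.
\end{equation}
A homogeneous solution is a solution $u=\rho^\alpha\phi(\theta)$ with $\alpha\in\R$ and $\phi\in C^2(-\theta_0,\theta_0)\cap C[-\theta_0,\theta_0]$. We do not assume that $\phi$ is even. Viscosity solutions give nothing more, see Remark \ref{visc}.

Given $\alpha\in\R$ and $\kappa>0$, set
\[
a=\alpha-1+\kappa,\qquad b=\alpha-1+\frac1\kappa,
\]
and let $p(s),q(s)$, $s\in\R$, solve
\begin{equation}\label{lin}
p'=-b\,q,\qquad q'=a\,p,\qquad p(0)=1,\quad q(0)=0.
\end{equation}
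Then $p$ is even, $q$ is odd, $(p,q)$ never vanishes, and $ap^2+bq^2\equiv a$. With the continuous argument vanishing at $s=0$, put
\[
\vartheta(s)=(2-\alpha)s+\arg(p+iq).
\]
Since
\[
\vartheta'=2-\alpha+\frac{ap^2+bq^2}{p^2+q^2}=\frac{(1+\kappa)p^2+(1+1/\kappa)q^2}{p^2+q^2}>1,
\]
$\vartheta$ is an odd diffeomorphism of $\R$. Hence the formula
\begin{equation}\label{Phi}
\Phi\big(\vartheta(s)\big)=\frac{p^2-q^2/\kappa}{(p^2+q^2)^{\alpha/2}}
\end{equation}
defines a smooth even function $\Phi=\Phi_{\kappa,\alpha}$ on $\R$, with $\Phi(0)=1$ and $\Phi'(0)=0$.

\begin{lemma}\label{hessian}
In any sector of opening less than $2\pi$, the Hessian of $U=\rho^\alpha\Phi(\theta)$ has eigenvalues $\mu$ and $-\mu/\kappa$, where $\mu$ is $\alpha(\alpha-1)$ times a positive function.
\end{lemma}

\begin{proof}
Let $\sigma=(2-\alpha)s$ and consider the orthonormal frame $\ve=(\sin\sigma,\cos\sigma)$, $\vf=(\cos\sigma,-\sin\sigma)$, which satisfies $\ve'=(2-\alpha)\vf$ and $\vf'=-(2-\alpha)\ve$. Set
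\[
\gamma=p\,\ve+q\,\vf,\qquad A=\ve\otimes\ve-\frac1\kappa\,\vf\otimes\vf,
\qquad\text{so that}\qquad A\gamma=p\,\ve-\frac q\kappa\,\vf .
\]
By \eqref{lin},
\begin{align*}
\gamma'&=-(b+2-\alpha)\,q\,\ve+(a+2-\alpha)\,p\,\vf=(1+\kappa)\Big(-\frac q\kappa\,\ve+p\,\vf\Big),\\
(A\gamma)'&=-\Big(b+\frac{\alpha-2}\kappa\Big)q\,\ve-\Big(\frac a\kappa+\alpha-2\Big)p\,\vf
=-(\alpha-1)\Big(1+\frac1\kappa\Big)(q\,\ve+p\,\vf).
\end{align*}
Thus \eqref{key} holds. As $A$ is symmetric, it follows that $(A\gamma\cdot\gamma)'=\alpha\,A\gamma\cdot\gamma'$.

For $r>0$, the point $X=r\gamma(s)$ has polar coordinates $\rho=r\sqrt{p^2+q^2}$, $\theta=\vartheta(s)$. So $(r,s)$ are smooth coordinates in the sector, and \eqref{Phi} says that $U=r^\alpha A\gamma\cdot\gamma$. Since $dX=\gamma\,dr+r\gamma'\,ds$, the two identities just obtained give
\[
d\big(r^\alpha A\gamma\cdot\gamma\big)=\alpha r^{\alpha-1}A\gamma\cdot dX,\qquad
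d\big(r^{\alpha-1}A\gamma\big)=(\alpha-1)r^{\alpha-2}A\,dX .
\]
In other words, $DU=\alpha r^{\alpha-1}A\gamma$ and $D^2U=\alpha(\alpha-1)r^{\alpha-2}A$.
\end{proof}

To describe $\Phi$ up to its first zero we need the polynomial
\begin{equation}\label{Q}
Q(t)=a+\kappa b\,t^2=\alpha(1+\kappa t^2)+(\kappa-1)(1-t^2).
\end{equation}
It is monotone on $[0,1]$, with $Q(0)=a$ and $Q(1)=(1+\kappa)\alpha$. So it has no zero in $[-1,1]$ exactly when $\alpha a>0$, and then it has the sign of $\alpha$. In this case we define, for $|t|\le1$,
\begin{align}
T_{\kappa,\alpha}(t)&=\sgn(\alpha)\left[\arctan(\sqrt\kappa\,t)+(2-\alpha)\int_0^t\frac{\sqrt\kappa\,d\xi}{Q(\xi)}\right],\label{T}\\
P_{\kappa,\alpha}(t)&=\frac{(1-t^2)\left(1+\frac{\kappa(\alpha-1+1/\kappa)}{\alpha-1+\kappa}\,t^2\right)^{(\alpha-2)/2}}{(1+\kappa t^2)^{\alpha/2}}.\label{Pdef}
\end{align}
By \eqref{Q}, $Q+(2-\alpha)(1+\kappa t^2)=(1+\kappa)(1+t^2)$, whence
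\begin{equation}\label{Tprime}
T_{\kappa,\alpha}'(t)=\frac{\sqrt\kappa\,(1+\kappa)(1+t^2)}{(1+\kappa t^2)\,|Q(t)|}>0 .
\end{equation}

\begin{lemma}\label{zero}
The function $\Phi_{\kappa,\alpha}$ has a zero if and only if $\alpha a>0$. In this case
\[
\Phi_{\kappa,\alpha}\big(T_{\kappa,\alpha}(t)\big)=P_{\kappa,\alpha}(t)\qquad\text{for }|t|\le1,
\]
and so its first positive zero is $T_{\kappa,\alpha}(1)$.
\end{lemma}

\begin{proof}
Let $J$ be the largest open interval containing $0$ on which $p^2>q^2/\kappa$. On $\overline J$ we have $p>0$, and by \eqref{lin} the slope $t=q/(\sqrt\kappa\,p)$ solves
\[
\sqrt\kappa\;t'=Q(t),\qquad t(0)=0 .
\]
The function $\Phi$ has a zero if and only if $t$ reaches $\pm1$ in finite time. For this autonomous equation, that happens if and only if $Q$ has no zero in $[-1,1]$, that is, $\alpha a>0$. Then $t$ maps $\overline J$ onto $[-1,1]$, and
\[
s=\int_0^t\frac{\sqrt\kappa\,d\xi}{Q(\xi)},\qquad \arg(p+iq)=\arctan(\sqrt\kappa\,t),\qquad p^2=\frac a{Q(t)},
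\]
the last identity being $ap^2+bq^2=a$. The first two give $\vartheta=\sgn(\alpha)\,T_{\kappa,\alpha}(t)$. The third shows that the right hand side of \eqref{Phi}, namely $p^{2-\alpha}(1-t^2)(1+\kappa t^2)^{-\alpha/2}$, equals $P_{\kappa,\alpha}(t)$. Since $\Phi$ is even, the lemma follows.
\end{proof}

Now let $\omega=\Lambda/\lambda$. For a sign $\eps=\pm1$ put
\begin{equation}\label{kappa}
\kappa_\eps(\alpha)=\begin{cases}\omega^{-\eps}&\text{if }0<\alpha<1,\\ \omega^{\eps}&\text{otherwise.}\end{cases}
\end{equation}
With $\kappa=\kappa_+(\alpha)$, the condition $\alpha a>0$ means $\alpha\notin[1-\omega,1-1/\omega]$. With $\kappa=\kappa_-(\alpha)$, it means $\alpha\ne0$. On these respective ranges we define, for $0\le t\le1$,
\begin{align*}
G_{\omega,\alpha}(t)&=T_{\kappa_+(\alpha),\alpha}(t),& g_\omega(\alpha)&=G_{\omega,\alpha}(1),\\
H_{\omega,\alpha}(t)&=T_{\kappa_-(\alpha),\alpha}(t),& h_\omega(\alpha)&=H_{\omega,\alpha}(1).
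\end{align*}
These are the functions so named in \cite{L}. Indeed, evaluating the integral in \eqref{T} gives
\[
T_{\kappa,\alpha}(t)=\sgn(\alpha)\arctan(\sqrt\kappa\,t)+
\begin{cases}
\dfrac{2-\alpha}{\sqrt{ab}}\,\arctan\Big(\sqrt{\kappa b/a}\;t\Big)&\text{if }ab>0,\\[2.5ex]
\dfrac{2-\alpha}{|a|}\,\sqrt\kappa\;t&\text{if }b=0,\\[2.5ex]
\dfrac{2-\alpha}{\sqrt{-ab}}\,\arctanh\Big(\sqrt{-\kappa b/a}\;t\Big)&\text{if }ab<0,
\end{cases}
\]
where $ab=(\alpha-1+\omega)(\alpha-1+1/\omega)$ and
\[
\frac{\kappa b}{a}=\frac{\omega(\alpha-1+1/\omega)}{\alpha-1+\omega}\ \text{ if }\kappa=\omega,\qquad
\frac{\kappa b}{a}=\frac{\alpha-1+\omega}{\omega(\alpha-1+1/\omega)}\ \text{ if }\kappa=\frac1\omega .
\]

\begin{theorem}[Leoni]\label{homS}
Let $\Lambda\ge\lambda>0$, $\omega=\Lambda/\lambda$ and $\theta_0\in(0,\pi)$. Each of the equations
\[
g_\omega(\alpha)=\theta_0,\qquad h_\omega(\beta)=\theta_0
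\]
has exactly two roots, $\alpha^-<0<\alpha^+$ and $\beta^-<0<\beta^+$ respectively. Up to positive factors, the positive homogeneous solutions of \eqref{homP} are exactly
\[
u_\alpha=\rho^\alpha\,P_{\kappa_+(\alpha),\alpha}\big(G_{\omega,\alpha}^{-1}(|\theta|)\big),\qquad\alpha=\alpha^\pm,
\]
and the negative ones are exactly
\[
v_\beta=-\rho^\beta\,P_{\kappa_-(\beta),\beta}\big(H_{\omega,\beta}^{-1}(|\theta|)\big),\qquad\beta=\beta^\pm,
\]
with $P$ as in \eqref{Pdef}. Moreover, $\alpha^+,\beta^+\ge1$ if $\theta_0\le\pi/2$, and $\alpha^+,\beta^+<1$ if $\theta_0>\pi/2$. Thus $\kappa_+(\alpha^\pm)=\omega$ and $\kappa_-(\beta^\pm)=1/\omega$, except that $\kappa_+(\alpha^+)=1/\omega$ and $\kappa_-(\beta^+)=\omega$ when $\theta_0>\pi/2$.
\end{theorem}

\begin{proof}
Fix $\alpha\in\R$ and $\eps=\pm1$, and let $\kappa=\kappa_\eps(\alpha)$, $\Phi=\Phi_{\kappa,\alpha}$.

\emph{Existence.} By Lemma \ref{hessian}, the Hessian of $\eps\rho^\alpha\Phi(\theta)$ has eigenvalues $\eps\mu$ and $-\eps\mu/\kappa$. By \eqref{kappa}, $\kappa=\omega$ if $\eps\mu>0$ and $\kappa=1/\omega$ if $\eps\mu<0$. So either the Hessian vanishes, or its positive eigenvalue is $-\omega$ times the negative one. Hence $\eps\rho^\alpha\Phi(\theta)$ solves $\Mm(D^2u)=0$. If
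\begin{equation}\label{cond}
\alpha a>0\qquad\text{and}\qquad T_{\kappa,\alpha}(1)=\theta_0,
\end{equation}
then, by Lemma \ref{zero}, it is a solution of \eqref{homP} with sign $\eps$, and it has the stated form.

\emph{Uniqueness.} In the polar frame,
\[
D^2(\rho^\alpha\phi)=\rho^{\alpha-2}\begin{pmatrix}\alpha(\alpha-1)\phi&(\alpha-1)\phi'\\(\alpha-1)\phi'&\phi''+\alpha\phi\end{pmatrix}.
\]
By \eqref{pucci}, $\Mm$ is Lipschitz and increases at a rate at least $\lambda$ in each diagonal entry. Therefore $\Mm(D^2(\rho^\alpha\phi))=0$ is equivalent to an equation
\begin{equation}\label{ode}
\phi''=F(\phi,\phi')
\end{equation}
with $F$ globally Lipschitz. Let $\rho^\alpha\phi(\theta)$ solve \eqref{homP} with $\eps\phi>0$ in $(-\theta_0,\theta_0)$. Normalize it so that $\max\eps\phi=1$, and let $\theta_1$ be a maximum point. Then $\phi$ and $\eps\Phi(\cdot-\theta_1)$ solve \eqref{ode} with the same Cauchy data at $\theta_1$, so they coincide. Thus $(-\theta_0-\theta_1,\theta_0-\theta_1)$ is the component of $\{\Phi>0\}$ containing $0$. Since $\Phi$ is even, $\theta_1=0$, and Lemma \ref{zero} yields \eqref{cond}.

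\emph{The exponents.} It remains to solve \eqref{cond}. First keep $\kappa>0$ fixed. The set $\{\alpha a>0\}$ consists of the half-lines $\alpha>\max\{0,1-\kappa\}$ and $\alpha<\min\{0,1-\kappa\}$. On each of them, by \eqref{Q}, $|Q(t)|$ increases with $|\alpha|$ at a rate at least $1$. So \eqref{Tprime} shows that $T_{\kappa,\alpha}(1)$ is continuous, strictly decreasing in $|\alpha|$, and tends to $0$ as $|\alpha|\to\infty$. At the finite end of either half-line the polynomial $Q$ vanishes at $t=0$ or at $t=1$, so $T_{\kappa,\alpha}(1)\to+\infty$ there by monotone convergence. Finally,
\[
T_{\kappa,1}(1)=\arctan\sqrt\kappa+\arctan\frac1{\sqrt\kappa}=\frac\pi2\qquad\text{for every }\kappa,
\]
so the switch of $\kappa_\eps$ at $\alpha=1$ preserves continuity and monotonicity. Hence $g_\omega$ and $h_\omega$ take each positive value exactly once for $\alpha<0$ and exactly once for $\alpha>0$, and the positive root is at least $1$ if and only if $\theta_0\le\pi/2$.
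\end{proof}

\begin{remark}
Writing out $P_{\omega,\alpha}$ and $P_{1/\omega,\alpha}$ gives the angular parts listed in \cite[Theorem 2.4]{L}. The arXiv version of that statement has a misprint: in $\psi_{\beta^+}$ for $\theta_0>\pi/2$, the denominator $\beta^+-1+1/\omega$ should be $\beta^+-1+\omega$. When $b=0$, the expressions for $h_\omega$ and $H_{\omega,\alpha}$ in \cite{L} are to be read as limits.
\end{remark}

\begin{remark}\label{visc}
A homogeneous viscosity solution $u=\rho^\alpha\phi(\theta)$ is of class $C^2$, so the theorem holds for viscosity solutions too. This follows from the Evans--Krylov theorem, but it can also be seen directly.

If a $C^2$ function $w(\theta)$ touches $\phi$ from above, then $\rho^\alpha w$ touches $u$ from above, so $w''\ge F(w,w')$ at the contact point. Fix $[c,d]\subset(-\theta_0,\theta_0)$. The solutions of $z'=F(\phi(\theta),z)$ on $[c,d]$ depend continuously on $z(c)$ and tend uniformly to $\pm\infty$ with it. Hence there is $\chi\in C^2[c,d]$ with $\chi''=F(\phi,\chi')$ and $\chi=\phi$ at $c$ and $d$. Let $L$ be the Lipschitz constant of $F$, and let $K>L$. If $\phi>\chi$ somewhere, then for small $\delta>0$ the function $\phi-\chi+\delta e^{K\theta}$ has an interior maximum. At that point
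\[
\chi''-\delta K^2e^{K\theta}\ \ge\ F\big(\phi,\chi'-\delta Ke^{K\theta}\big)\ \ge\ \chi''-\delta LKe^{K\theta},
\]
which is false. Touching from below excludes $\phi<\chi$ in the same way, so $\phi=\chi$.
\end{remark}

\section{Some applications}

\subsection{Relations between the exponents}
The three identities of \cite[Corollary 2.7]{L} come from a single symmetry of \eqref{T}. For $\alpha\ne1$ write $\alpha^*=\alpha/(\alpha-1)$, and regard $\alpha^\pm,\beta^\pm$ as functions of $\theta_0$.

\begin{corollary}
For $0<\theta_0<\pi/2$,
\[
\alpha^+\big(\tfrac\pi2+\theta_0\big)=\alpha^-(\theta_0)^*,\qquad
\beta^+\big(\tfrac\pi2+\theta_0\big)=\beta^-(\theta_0)^*,\qquad
\beta^+\big(\tfrac\pi2-\theta_0\big)=\alpha^+(\theta_0)^*.
\]
\end{corollary}

\begin{proof}
Replacing $(\kappa,\alpha)$ by $(1/\kappa,\alpha^*)$ divides $Q$ by $\kappa(\alpha-1)$ and divides $2-\alpha$ by $1-\alpha$. So it preserves the condition $\alpha a>0$ and changes the sign of $(2-\alpha)\sqrt\kappa/Q$. By \eqref{T},
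\[
\sgn(\alpha)\,T_{\kappa,\alpha}(1)+\sgn(\alpha^*)\,T_{1/\kappa,\alpha^*}(1)=\frac\pi2 .
\]
If $\alpha<0$, then $0<\alpha^*<1$ and $\kappa_\eps(\alpha^*)=1/\kappa_\eps(\alpha)$, which gives the first two identities. If $\alpha>1$, then $\alpha^*>1$ and $\kappa_-(\alpha^*)=1/\kappa_+(\alpha)$, which gives the third.
\end{proof}

\subsection{Sign changing solutions}
Formula \eqref{Phi} remains valid past the zeros of $\Phi$. It therefore yields the following statement directly, without gluing the solutions of \cite{L} along their nodal rays.

\begin{corollary}
The equation $\Mm(D^2u)=0$ has a sign changing solution in $\R^2\setminus\{0\}$, homogeneous of degree $\alpha$, if and only if $\alpha\notin[1-\omega,1-1/\omega]$ and
\[
\sgn(\alpha)+\frac{2-\alpha}{\sqrt{(\alpha-1+\omega)(\alpha-1+1/\omega)}}=\frac2n
\]
for some integer $n\ge1$. This solution is unique up to rotations and positive factors, and it vanishes on exactly $2n$ rays.
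\end{corollary}

\begin{proof}
The angular part of such a solution has a positive maximum. By uniqueness for \eqref{ode}, it is a positive multiple of a translate of $\Phi=\Phi_{\kappa_+(\alpha),\alpha}$. So the question is whether $\Phi$ changes sign and is $2\pi$-periodic. By Lemma \ref{zero}, $\Phi$ has a zero exactly when $\alpha\notin[1-\omega,1-1/\omega]$. Then $ab>0$, and $(p,q)$ runs along an ellipse, passing to $(-p,-q)$ in time $\pi/\sqrt{ab}$. During this time $p^2-q^2/\kappa$ has exactly two zeros, both simple, and $\vartheta$ increases by $\pi\big(\sgn(\alpha)+(2-\alpha)/\sqrt{ab}\big)$. This number is therefore the least period of $\Phi$, and it must have the form $2\pi/n$.
\end{proof}

\end{document}
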